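\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{clm}{Claim}[section]
\newtheorem{fact}[clm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newtheorem{ques}[rmk]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Knots with prescribed transient number, unknotting number and tunnel number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transient number of a knot $K\subset S^3$ is the least number of arcs that must be attached to $K$ so that $K$ is homotopic to a trivial knot inside a regular neighborhood of the resulting graph. Koda and Ozawa introduced this invariant and bounded it above by both the unknotting number and the tunnel number.

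We prove that, for nontrivial knots, there is no other relation among the three invariants: whenever $1\leq a\leq \min\{b,c\}$, infinitely many hyperbolic knots have transient number $a$, unknotting number $b$ and tunnel number $c$. In particular the unknotting number and the tunnel number of a knot of transient number one can both be arbitrarily large. We also prove that the transient number is at least the Nakanishi index.
\end{abstract}

\maketitle

\noindent{\bf Keywords}: Transient Number, Unknotting Number, Tunnel Number, Heegaard Distance, Alexander Module.

\section{Introduction}

In 1937, Wendt \cite{We} studied the unknotting number $u(K)$ of a knot $K\subset S^3$, the least number of crossing changes that make $K$ trivial, and bounded it below by means of cyclic branched covers. Nakanishi \cite{Na} later showed that $u(K)\geq m(K)$, where the Nakanishi index $m(K)$ is the least number of generators of the Alexander module. A second classical measure of complexity is the tunnel number $t(K)$, the least number of disjoint arcs that must be attached to $K$ so that the exterior of the resulting graph is a handlebody. A crossing change is also described by an arc attached to $K$, so both invariants count arcs.

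Koda and Ozawa \cite{KO} found an invariant that lies below both. A knot in a submanifold $U\subset S^3$ is \emph{transient} in $U$ if it is homotopic in $U$ to a knot that is trivial in $S^3$. The \emph{transient number} $\tr(K)$ is the least $r$ for which there are disjoint arcs $\rho_1,\ldots,\rho_r$, meeting $K$ exactly in their endpoints, such that $K$ is transient in a regular neighborhood of $K\cup\rho_1\cup\cdots\cup\rho_r$. They proved that
\begin{equation}\label{eq:KO}
\tr(K)\leq\min\{u(K),t(K)\},
\end{equation}
and that some knots of transient number one have neither unknotting number one nor tunnel number one. Eudave-Mu\~noz and Segura-Aguilar \cite{ES} bounded $\tr(K)$ below in terms of the homology of cyclic branched covers. They deduced that the transient number is unbounded, and showed that the double branched cover of a knot of transient number one has cyclic first homology.

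Each of the two upper bounds in (\ref{eq:KO}) can be far from the truth. The $(2,2b+1)$ torus knot has tunnel number one and unknotting number $b$. In the other direction, Blair, Campisi, Johnson, Taylor and Tomova \cite{BCJTT} constructed knots of unknotting number one with large bridge number and large bridge distance, and these have large tunnel number by a theorem of Tomova \cite{To}. In both families, however, (\ref{eq:KO}) is an equality. To our knowledge the following question has remained open.

\begin{ques}\label{ques:1}
Is $\min\{u(K),t(K)\}$ bounded by a function of $\tr(K)$? More generally, which triples $(\tr(K),u(K),t(K))$ occur?
\end{ques}

Each of the three invariants vanishes only for the trivial knot. Our main result settles the remaining cases.

\begin{thm}\label{thm1}
Let $a$, $b$ and $c$ be positive integers. There is a knot $K\subset S^3$ with
\[\tr(K)=a,\qquad u(K)=b,\qquad t(K)=c\]
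if and only if $a\leq\min\{b,c\}$. In that case there are infinitely many hyperbolic knots with these invariants.
\end{thm}

The case $a=1$ answers the first part of Question \ref{ques:1}.

\begin{cor}\label{cor1}
There are hyperbolic knots of transient number one whose unknotting number and tunnel number are both arbitrarily large.
\end{cor}

When $a=b$ or $a=c$, Theorem \ref{thm1} requires a lower bound for the transient number with no loss at all. It is given by the next theorem, which strengthens Nakanishi's inequality.

\begin{thm}\label{thm2}
Every knot $K\subset S^3$ satisfies $m(K)\leq\tr(K)$. In particular, the first homology group of the double branched cover of $K$ is generated by $\tr(K)$ elements.
\end{thm}

\begin{cor}\label{cor2}
If $K$ has unknotting number one and nontrivial Alexander polynomial, then the connected sum of $r$ copies of $K$ has transient number $r$.
\end{cor}

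Our knots are obtained from a $(c+1)$-bridge position of the trivial knot by twisting along $a$ disjoint arcs in the bridge sphere. We move the arcs by a high power of a pseudo-Anosov map that acts trivially on the homology of the double branched cover of this sphere. This preserves the lower bounds for $\tr$ and $u$. At the same time it gives a cyclic branched cover of higher degree a Heegaard splitting of large distance, which determines $t$. The use of Heegaard distance to compute tunnel numbers follows Minsky, Moriah and Schleimer \cite{MMS}, and the idea of making a crossing change along a complicated arc to obtain large distance appears in \cite{BCJTT}. The limiting argument that bounds the distance is due to Kobayashi \cite{Ko} and Hempel \cite{He}.

Section \ref{sec2} collects known results. In Section \ref{sec3} we construct knots with prescribed transient number and unknotting number. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec5} does not depend on Sections \ref{sec3} and \ref{sec4}.

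\section{Some preliminary lemmas}\label{sec2}

Let $\Lambda=\Z[s,s^{-1}]$. The Alexander module $A(K)$ is the first homology of the infinite cyclic cover of the exterior of $K$, regarded as a $\Lambda$-module. Write $M_N(K)$ for the $N$-fold cyclic cover of $S^3$ branched over $K$. Recall that $s-1$ acts invertibly on $A(K)$ and that $H_1(M_2(K))\cong A(K)/(s+1)A(K)$. The order of this group is the determinant $\det(K)$. We write $\sigma(K)$ for the signature.

\begin{lem}[\cite{Mu,CL}]\label{lem:signature}
The signature of a knot $K$ is even, and $\det(K)\equiv(-1)^{\sigma(K)/2}\pmod 4$. If $K_+$ is obtained from $K_-$ by changing a negative crossing to a positive one, then $\sigma(K_+)-\sigma(K_-)\in\{0,-2\}$. In particular $|\sigma(K)|\leq 2u(K)$.
\end{lem}

\begin{lem}[\cite{Sw}]\label{lem:swan}
Every finitely generated projective $\Lambda$-module is free.
\end{lem}

Let $V_+\cup_S V_-$ be a Heegaard splitting of genus at least two of a closed orientable 3-manifold $M$. The curve complex of $S$ has a vertex for each isotopy class of essential simple closed curves, and an edge of length one for each pair of distinct classes with disjoint representatives. The \emph{distance} $d(S)$ of the splitting is the least distance in this complex from a curve bounding a disk in $V_+$ to a curve bounding a disk in $V_-$.

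\begin{lem}[\cite{ST}]\label{lem:ST}
If $Q$ is a Heegaard surface of $M$ and $d(S)>2g(Q)$, then $Q$ is isotopic to $S$ or to a stabilization of $S$. In particular, if $d(S)>2g(S)$, then $S$ is the only Heegaard surface of $M$ of genus at most $g(S)$, up to isotopy.
\end{lem}

\begin{lem}\label{lem:hyperbolic}
If $N\geq 3$ and $M_N(K)$ has a Heegaard splitting of distance at least three, then $K$ is hyperbolic.
\end{lem}

\begin{proof}
By \cite{He}, $M_N(K)$ is irreducible, contains no incompressible torus and is not Seifert fibered. By Thurston's theorem \cite{Th1}, a knot that is not hyperbolic is a (possibly trivial) torus knot, a composite knot or a prime satellite knot. In the first case $M_N(K)$ is Seifert fibered. In the second it is a nontrivial connected sum, by the solution of the Smith conjecture \cite{MB}. In the third, every meridian disk of a companion solid torus meets $K$ at least twice, so the companion torus lifts to incompressible tori by the equivariant loop theorem \cite{MB}.
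\end{proof}

Now let $F$ be a closed orientable surface of genus at least two, or a sphere with at least six marked points. Let $\PML(F)$ be its space of projective measured laminations, which we identify with its space of projective measured foliations. It is compact, and the intersection number $i(\cdot,\cdot)$ is continuous on measured laminations. We write $\tau_x$ for the Dehn twist about a curve $x$, and for the product of the twists about the components if $x$ is a multicurve.

\begin{lem}[\cite{FLP,Iv,Th2}]\label{lem:dynamics}
The following statements hold.
\begin{enumerate}
\item Every orbit of the mapping class group is dense in $\PML(F)$.
\item A pseudo-Anosov map $f$ has an attracting fixed point $\lambda^+$ and a repelling fixed point $\lambda^-$ in $\PML(F)$. As $k\to\infty$, the maps $f^k$ converge to $\lambda^+$ uniformly on compact subsets of $\PML(F)-\{\lambda^-\}$. If $i(\lambda^+,\xi)=0$ for some $\xi\in\PML(F)$, then $\xi=\lambda^+$.
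\item Let $x_1,\ldots,x_r$ be disjoint essential curves, and let $\phi=\prod\tau_{x_j}^{k_j}$ with all $k_j>0$. If $i(x_j,\xi)>0$ for all $j$, then $\phi^k(\xi)$ converges in $\PML(F)$ to the weighted multicurve $\sum k_j\,i(x_j,\xi)\,x_j$.
\item If the curves $x$ and $x'$ fill $F$, then $\tau_x^2\tau_{x'}^{-2}$ is pseudo-Anosov.
\end{enumerate}
\end{lem}

The next lemma is the argument of Kobayashi \cite{Ko} and Hempel \cite{He}.

\begin{lem}\label{lem:limit}
Let $\lambda^+$ be the attracting fixed point of a pseudo-Anosov map. Let $\alpha_k$ and $\beta_k$ be curves with $\alpha_k\to\lambda^+$ and $\beta_k\to\xi$ in $\PML(F)$. If the distances $d(\alpha_k,\beta_k)$ in the curve complex are bounded, then $\xi=\lambda^+$.
\end{lem}

\begin{proof}
After passing to a subsequence, $\alpha_k$ and $\beta_k$ are joined by paths of one length $r$, and the $j$-th vertices of these paths converge to some $\xi_j\in\PML(F)$. Then $\xi_0=\lambda^+$, $\xi_r=\xi$ and $i(\xi_j,\xi_{j+1})=0$. By Lemma \ref{lem:dynamics}(2) and induction, $\xi_j=\lambda^+$ for all $j$.
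\end{proof}

\section{Knots with prescribed transient number and unknotting number}\label{sec3}

Write $S^3=B_+\cup_\Sigma B_-$, where $B_\pm$ are balls. Take a circle in $\Sigma$ with $2n$ marked points. These divide it into $2n$ arcs, which we call \emph{upper} and \emph{lower shadows} alternately. Pushing the interiors of the upper shadows into $B_+$ and those of the lower shadows into $B_-$ gives a trivial knot $O$ in \emph{standard $n$-bridge position}. Orient $O$, and give each marked point a sign according to the direction in which $O$ crosses $\Sigma$. The signs alternate along the circle.

Call an orientation preserving homeomorphism of $\Sigma$ \emph{pure} if it fixes every marked point. For a pure homeomorphism $\psi$, let $K(\psi)\subset S^3$ be obtained by gluing $(B_-,B_-\cap O)$ to $(B_+,B_+\cap O)$ by $\psi\colon\partial B_-\to\partial B_+$. It is an oriented knot in $n$-bridge position, and so
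\begin{equation}\label{eq:bridge}
t(K(\psi))\leq n-1.
\end{equation}

By an \emph{arc} in $\Sigma$ we mean a simple arc that joins two distinct marked points and contains no others. For such an arc $\gamma$, let $\tau_\gamma$ be the Dehn twist about the boundary of a regular neighborhood of $\gamma$. Regluing by $\tau_\gamma$ inserts a full twist in the two strands through the endpoints of $\gamma$. We call $\gamma$ \emph{coherent} if its endpoints have the same sign.

\begin{fact}\label{fact:twobridge}
Let $n=2$. For one of the two choices of handedness of Dehn twists, the following holds. For every odd $\ell>0$ there is a coherent arc $\gamma(\ell)$ such that
\[H_1\big(M_2(K(\tau_{\gamma(\ell)}^{\,j}))\big)\cong\Z/(1+2j\ell)\qquad\text{for all }j\geq 0.\]
\end{fact}

\begin{proof}
The double branched cover of $\Sigma$ is a Heegaard torus of $M_2(O)=S^3$. The preimages $\mu_+$ and $\mu_-$ of an upper and a lower shadow are the meridians of the two solid tori, and they form a basis of its first homology. Every primitive class is represented by the preimage of an arc, and the three nonzero classes modulo $2$ correspond to the three ways of pairing the four marked points. Let $\gamma(\ell)$ be an arc whose preimage has class $\ell\mu_++\mu_-$. Since $\ell$ is odd, its endpoints are joined by neither an upper nor a lower shadow. So it is coherent.

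The map $\tau_{\gamma(\ell)}$ lifts to the square of the Dehn twist about this preimage. The $j$-th power of the lift sends $\mu_-$ to $\mu_-+2j\epsilon\ell(\ell\mu_++\mu_-)$, where $\epsilon=\pm1$ is independent of $\ell$ and changes sign with the handedness. Choose the handedness for which $\epsilon=1$. The quotient of the homology of the torus by this class and $\mu_+$ is $\Z/(1+2j\ell)$.
\end{proof}

We use this handedness from now on. Fix positive integers $a\leq\min\{b,c\}$, and put
\[n=c+1,\qquad b_1=b-a+1,\qquad b_2=\cdots=b_a=1.\]
Thus $\sum b_i=b$. Choose an odd prime $p$ that does not divide $b_1$, and odd positive integers $\ell_1,\ldots,\ell_a$ such that
\begin{equation}\label{eq:prime}
1+2b_i\ell_i\equiv 0\pmod p\qquad(1\leq i\leq a).
\end{equation}

Take $c$ copies of the standard $2$-bridge position. For $i\leq a$, place the arc $\gamma_i=\gamma(\ell_i)$ in the $i$-th copy. Each copy has at least two marked points that are not endpoints of a chosen arc. Use these to form the connected sum of the copies in a chain: remove small balls about the two marked points to be joined, and glue the resulting spheres by an orientation reversing map that matches the upper hemispheres, the knots, the upper shadows and the lower shadows. The shadows again form a circle. So the result is a trivial knot $O$ in standard $n$-bridge position, and its bridge sphere $\Sigma$ contains disjoint coherent arcs $\gamma_1,\ldots,\gamma_a$.

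For a tuple $\mathbf j=(j_1,\ldots,j_a)$ of nonnegative integers, put
\[\phi_{\mathbf j}=\tau_{\gamma_1}^{j_1}\cdots\tau_{\gamma_a}^{j_a},\qquad\text{and let}\qquad\phi=\phi_{(b_1,\ldots,b_a)}.\]
Let $\mathcal I$ be the subgroup of the mapping class group of $\Sigma$ generated by the maps $\tau_x^2$, where $x$ bounds a disk containing exactly three marked points. It is a normal subgroup, and its elements are pure.

\begin{fact}\label{fact:homology}
For every $h\in\mathcal I$ and every $\mathbf j$,
\[H_1\big(M_2(K(h\phi_{\mathbf j}h^{-1}))\big)\cong\bigoplus_{i=1}^a\Z/(1+2j_i\ell_i).\]
\end{fact}

\begin{proof}
If $h$ is the identity, then the knot is a connected sum of the knots in Fact \ref{fact:twobridge}, and the formula follows.

A curve $x$ enclosing three marked points has a connected, separating preimage in the double branched cover of $\Sigma$, and $\tau_x^2$ lifts to the Dehn twist about this preimage. Hence every $h\in\mathcal I$ has a lift that acts trivially on first homology. So $\phi_{\mathbf j}$ and $h\phi_{\mathbf j}h^{-1}$ have lifts with the same action on first homology. These lifts are the gluing maps of Heegaard splittings of the two double branched covers, with the same pair of handlebodies. The first homology of a manifold so obtained depends only on the action of the gluing map on first homology.
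\end{proof}

\begin{pro}\label{pro:tru}
For every $h\in\mathcal I$, the knot $K=K(h\phi h^{-1})$ satisfies
\[\tr(K)=a,\qquad u(K)=b,\qquad|\sigma(K)|=2b.\]
\end{pro}

\begin{proof}
The arcs $\delta_i=h(\gamma_i)$ are disjoint, and they are coherent because $h$ is pure. We have $h\phi_{\mathbf j}h^{-1}=\prod\tau_{\delta_i}^{j_i}$. So there are disjoint ball neighborhoods $C_i$ of the $\delta_i$, each meeting $O$ in two parallel strands, such that $K$ is obtained from $O$ by inserting $b_i$ full twists in $C_i$ for each $i$.

Let $\rho_i$ be a level arc joining the two strands of $K$ in $C_i$. The union of the balls $C_i$ and a thin tube about $K$ is a regular neighborhood of $K\cup\rho_1\cup\cdots\cup\rho_a$. In each ball $C_i$, the strands of $K$ are homotopic to those of $O$ relative to their endpoints. Hence $\tr(K)\leq a$. By Fact \ref{fact:homology} and (\ref{eq:prime}), $H_1(M_2(K))$ maps onto $(\Z/p)^a$. So $\tr(K)\geq a$ by Theorem \ref{thm2}.

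Now insert the $b$ full twists one at a time. Each step is a crossing change, so $u(K)\leq b$. All the twists have the same handedness and all the arcs are coherent. Therefore either every step changes a negative crossing to a positive one, or every step does the opposite. Since the $\ell_i$ are odd, Fact \ref{fact:homology} gives
\[\det K(h\phi_{\mathbf j}h^{-1})=\prod_{i=1}^a(1+2j_i\ell_i)\equiv(-1)^{j_1+\cdots+j_a}\pmod 4.\]
By Lemma \ref{lem:signature}, the signature changes at every step, by $2$ and always in the same direction. Thus $|\sigma(K)|=2b$ and $u(K)\geq b$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We keep the notation of Section \ref{sec3}. It remains to choose $h\in\mathcal I$ so that (\ref{eq:bridge}) is an equality. Until the final proof in this section we assume that $c\geq2$, so that $\Sigma$ has $2n\geq6$ marked points.

Put $N=c+2$. Let $S$ and $V_\pm$ be the preimages of $\Sigma$ and $B_\pm$ in $M_N(O)$. The monodromy of $S\to\Sigma$ about a marked point is $\pm1\in\Z/N$, according to its sign. The $V_\pm$ are handlebodies, and by the Riemann--Hurwitz formula their genus is
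\[G=(n-1)(N-1)=c(N-1).\]
Let $\D_\pm$ be the set of essential curves in $S$ that bound disks in $V_\pm$, and let $\overline{\D}_\pm$ be its closure in $\PML(S)$.

A pure homeomorphism $\psi$ preserves the monodromy, so it has a lift $\widetilde\psi\colon S\to S$. Gluing $V_-$ to $V_+$ by $\widetilde\psi$ gives a genus $G$ Heegaard splitting of $M_N(K(\psi))$, whose distance is
\[d_\psi=d\big(\D_+,\widetilde\psi(\D_-)\big).\]

\begin{fact}\label{fact:tunnel}
If $d_\psi>2G$, then $K(\psi)$ is hyperbolic and $t(K(\psi))=c$.
\end{fact}

\begin{proof}
Write $K=K(\psi)$. It is hyperbolic by Lemma \ref{lem:hyperbolic}, and $t(K)\leq c$ by (\ref{eq:bridge}).

Suppose that $t(K)\leq c-1$. After stabilizing if necessary, there is a genus $c$ Heegaard splitting $H_1\cup_Q H_2$ of $S^3$ in which $H_1$ is obtained from a tubular neighborhood of $K$ by attaching $1$-handles. The preimage of $H_1$ in $M_N(K)$ is a solid torus with $1$-handles attached. The preimage of $H_2$ is an unbranched cover of $H_2$ with connected boundary. So both are handlebodies, and the preimage of $Q$ is a Heegaard surface. It is an unbranched $N$-fold cover of $Q$, so its genus is
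\[N(c-1)+1=G-(N-c-1)=G-1.\]
This contradicts Lemma \ref{lem:ST}.
\end{proof}

Pulling back measured foliations defines a continuous injection
\[\iota\colon\PML(\Sigma)\to\PML(S).\]
It sends a multicurve to its full preimage, and $\iota\circ\psi=\widetilde\psi\circ\iota$ for every pure $\psi$ and every lift $\widetilde\psi$. Define open subsets of $\PML(\Sigma)$ by
\[\Omega_\pm=\{\xi\in\PML(\Sigma):\iota(\xi)\notin\overline{\D}_\pm\}.\]

Let $y_1,\ldots,y_n$ be the boundaries of thin regular neighborhoods of the upper shadows, and $z_1,\ldots,z_n$ those of the lower shadows. Index them cyclically so that $z_i$ meets each of $y_i$ and $y_{i+1}$ in two points. Put $y=\bigcup y_i$ and $z=\bigcup z_i$. The next fact is proved by the usual argument with waves, as in \cite{Ma,Ko}.

\begin{fact}\label{fact:wave}
We have $z\in\Omega_+$ and $y\in\Omega_-$.
\end{fact}

\begin{proof}
By symmetry it is enough to prove the first statement. Let $\widetilde y$ and $\widetilde z$ be the preimages of $y$ and $z$ in $S$. The curves $y_i$ bound disjoint disks in $B_+-O$, so the components of $\widetilde y$ bound a system $\Delta$ of disjoint disks in $V_+$. Cutting $S$ along $\widetilde y$ gives pieces of two kinds.

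(1) There are $N$ copies of the $n$-holed sphere that lies outside all the $y_i$. In each copy, $\widetilde z$ contains an arc from the lift of $y_i$ to the lift of $y_{i+1}$, for every $i$.

(2) For each $i$, there is the cyclic cover of the disk bounded by $y_i$, branched over two points of opposite sign. This is an $N$-holed sphere, whose boundary components are indexed by $\Z/N$. Each arc of $z$ in the disk separates the two marked points. So its $N$ lifts join the $j$-th boundary component to the $(j+1)$-st, for $j\in\Z/N$.

Thus every piece $P$ is planar and has at least three boundary components, and the arcs of $\widetilde z\cap P$ join all these components in a cycle. Every such arc joins two distinct components, so $\widetilde y$ and $\widetilde z$ form no bigon. Give $S$ a hyperbolic metric and make all curves geodesic. This does not change the pattern in which $\widetilde y$ and $\widetilde z$ meet.

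Suppose that curves $\alpha_k\in\D_+$ converge to $\widetilde z$ in $\PML(S)$. A subsequence converges in the Hausdorff topology to a geodesic lamination containing $\widetilde z$. Since $\widetilde z$ is transverse to $\widetilde y$, some $\alpha=\alpha_k$ contains, in every piece $P$, an arc parallel to each arc of $\widetilde z\cap P$. In particular $\alpha$ crosses $\widetilde y$.

Choose a disk in $V_+$ bounded by $\alpha$ that meets $\Delta$ transversely and only in arcs. An outermost such arc cuts off a subarc $w$ of $\alpha$ which is properly embedded in a piece $P$ and has both endpoints on one component $e$ of $\partial P$. Geodesics form no bigon, so $w$ is essential in $P$. As $P$ is planar, $w$ separates the components of $\partial P-e$ into two nonempty sets. A cycle remains connected when one vertex is removed, so some arc of $\widetilde z\cap P$ joins these two sets. The parallel arc of $\alpha$ must cross $w$. This is impossible because $\alpha$ is simple.
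\end{proof}

\begin{fact}\label{fact:pA}
There is a pseudo-Anosov map $f\in\mathcal I$ whose repelling fixed point lies in $\Omega_+\cap\Omega_-$.
\end{fact}

\begin{proof}
The curves $z_i$ bound disjoint disks in $B_--O$. So $\tau_z$ has a lift that extends over $V_-$, and therefore $\tau_z$ preserves $\Omega_-$. By Fact \ref{fact:wave}, $\tau_z^k(y)\in\Omega_-$ for all $k$. Since $i(z_i,y)=4$ for every $i$, Lemma \ref{lem:dynamics}(3) shows that $\tau_z^k(y)$ converges to $z$, which lies in the open set $\Omega_+$. Hence $\Omega_+\cap\Omega_-$ is a nonempty open set.

Take a curve $x$ enclosing three marked points. It is essential because $2n\geq6$. Let $x'$ be its image under a high power of a pseudo-Anosov map, so that $x$ and $x'$ fill $\Sigma$. By Lemma \ref{lem:dynamics}(4), $\tau_x^2\tau_{x'}^{-2}$ is a pseudo-Anosov element of $\mathcal I$. By Lemma \ref{lem:dynamics}(1), some conjugate $f$ of it has its repelling fixed point in $\Omega_+\cap\Omega_-$. As $\mathcal I$ is normal, $f\in\mathcal I$.
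\end{proof}

Fix such an $f$, and put $\psi_k=f^{-k}\phi f^k$.

\begin{clm}\label{clm:distance}
The distances $d_{\psi_k}$ tend to infinity as $k\to\infty$.
\end{clm}

\begin{proof}
Let $\lambda^+$ and $\lambda^-$ be the attracting and repelling fixed points of $f$. Choose lifts $\widetilde f$ and $\widetilde\phi$ to $S$. Then $\widetilde f$ is pseudo-Anosov, with attracting and repelling fixed points $\iota(\lambda^+)$ and $\iota(\lambda^-)$, and
\[d_{\psi_k}=d\big(\widetilde f^{\,k}(\D_+),\ \widetilde\phi\,\widetilde f^{\,k}(\D_-)\big).\]
Suppose that these distances are bounded along a subsequence, and choose $\alpha_k\in\widetilde f^{\,k}(\D_+)$ and $\beta_k\in\widetilde\phi\widetilde f^{\,k}(\D_-)$ realizing them. The compact set $\overline\D_+\cup\overline\D_-$ does not contain $\iota(\lambda^-)$. So Lemma \ref{lem:dynamics}(2) gives
\[\alpha_k\to\iota(\lambda^+),\qquad\beta_k\to\widetilde\phi(\iota(\lambda^+))=\iota(\phi(\lambda^+)).\]
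By Lemma \ref{lem:limit} and the injectivity of $\iota$, we get $\phi(\lambda^+)=\lambda^+$ in $\PML(\Sigma)$.

But $\phi$ is a product of positive powers of Dehn twists about disjoint essential curves, and $\lambda^+$ has positive intersection number with every essential curve. By Lemma \ref{lem:dynamics}(3), the iterates of $\lambda^+$ under $\phi$ converge to a weighted multicurve. Since $\lambda^+$ is not a multicurve, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The condition $a\leq\min\{b,c\}$ is necessary by (\ref{eq:KO}). Assume that it holds.

Suppose first that $c\geq2$, and let $K_k=K(\psi_k)$. Proposition \ref{pro:tru}, applied with $h=f^{-k}$, gives $\tr(K_k)=a$ and $u(K_k)=b$. By Claim \ref{clm:distance}, $d_{\psi_k}>2G$ for all large $k$. For these $k$, the knot $K_k$ is hyperbolic and $t(K_k)=c$ by Fact \ref{fact:tunnel}. Moreover $M_N(K_k)$ has only one genus $G$ Heegaard surface by Lemma \ref{lem:ST}, so $d_{\psi_k}$ is determined by the knot type of $K_k$. These numbers tend to infinity, so infinitely many of the $K_k$ are distinct.

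Suppose now that $c=1$. Then $a=1$ and $K=K(\phi)$ is a $2$-bridge knot. By Proposition \ref{pro:tru}, $\tr(K)=1$, $u(K)=b$ and $|\sigma(K)|=2b$. In particular $K$ is nontrivial, so $t(K)=1$. Infinitely many odd integers $\ell_1>1$ satisfy (\ref{eq:prime}), and they give knots with distinct determinants $1+2b\ell_1$. A nontrivial $2$-bridge knot is either hyperbolic or a $(2,q)$ torus knot \cite{Me}, and a $(2,q)$ torus knot has determinant $|\sigma|+1$. Since $1+2b\ell_1>2b+1$, all these knots are hyperbolic.
\end{proof}

\begin{rmk}
The knots just constructed have bridge number exactly $c+1$, because they are in $(c+1)$-bridge position and have tunnel number $c$. This is the least bridge number that a knot of tunnel number $c$ can have.
\end{rmk}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

As in \cite{ES}, we compare a cyclic cover of $K$ with the corresponding cover of a trivial knot, using the fact that the two agree outside a handlebody. We work with the infinite cyclic covers. The homotopy enters only through homology, so we prove a slightly stronger statement.

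\begin{pro}\label{pro:nakanishi}
Let $\rho_1,\ldots,\rho_r$ be disjoint arcs meeting a knot $K\subset S^3$ exactly in their endpoints, and let $U$ be a regular neighborhood of $K\cup\rho_1\cup\cdots\cup\rho_r$. Suppose that the interior of $U$ contains a knot $K'$ which is trivial in $S^3$ and homologous to $K$ in $U$. Then $A(K)$ is generated by $r$ elements.
\end{pro}

\begin{proof}
Let $E$ be the closure of $S^3-U$ and let $F=\partial U$, a closed surface of genus $r+1$. Let $X$ and $X'$ be the exteriors of $K$ and $K'$, formed with thin tubes in the interior of $U$, and put $U'=U\cap X'$. Thus $X'=E\cup_F U'$.

Since $K$ and $K'$ are homologous in $U$, every loop in $E$ has the same linking number with both. So the infinite cyclic covers $\widetilde X$ and $\widetilde X'$ restrict to the same covers $\widetilde E$ of $E$ and $\widetilde F$ of $F$. Write $\widetilde U'$ for the preimage of $U'$ in $\widetilde X'$.

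The surface $F$ contains a meridian of $K$. Hence linking number defines a primitive class in $H^1(F)$, which is dual to a nonseparating simple closed curve. So $\widetilde F$ is an infinite cylinder with $r$ handles attached in each fundamental domain, and
\[H_1(\widetilde F)\cong\Lambda^{2r}\oplus\Lambda/(s-1),\qquad H_2(\widetilde F)=0.\]
Since $K'$ is trivial, $\widetilde X'$ is contractible. The Mayer--Vietoris sequence of $\widetilde X'=\widetilde E\cup_{\widetilde F}\widetilde U'$ therefore gives
\begin{equation}\label{eq:MV}
H_1(\widetilde E)\oplus H_1(\widetilde U')\cong\Lambda^{2r}\oplus\Lambda/(s-1),\qquad H_2(\widetilde E)=0.
\end{equation}
Let $T$ be the $\Lambda$-torsion submodule of $H_1(\widetilde E)$.

\begin{clm}\label{clm:free}
We have $(s-1)T=0$ and $H_1(\widetilde E)/T\cong\Lambda^r$.
\end{clm}

\begin{proof}
By (\ref{eq:MV}), $T$ embeds in $\Lambda/(s-1)$, which proves the first statement. Dividing both sides of (\ref{eq:MV}) by their torsion submodules shows that $H_1(\widetilde E)/T$ is a direct summand of $\Lambda^{2r}$. So it is free by Lemma \ref{lem:swan}.

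It remains to find its rank. The module $H_0(\widetilde E)\cong\Lambda/(s-1)$ has rank zero, and $H_j(\widetilde E)=0$ for $j\geq2$. The alternating sum of the ranks of the $H_j(\widetilde E)$ is $\chi(E)=\chi(F)/2=-r$. Hence $H_1(\widetilde E)$ has rank $r$.
\end{proof}

Up to a collar, $X$ is obtained from $E$ by attaching $r$ two-handles, one along a meridian of each $\rho_i$. So the map $H_1(\widetilde E)\to H_1(\widetilde X)=A(K)$ is onto. It vanishes on $T$, because $s-1$ annihilates $T$ and acts invertibly on $A(K)$. By Claim \ref{clm:free}, $A(K)$ is a quotient of $\Lambda^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Homotopic knots are homologous, so Proposition \ref{pro:nakanishi} applies with $r=\tr(K)$. Hence $m(K)\leq\tr(K)$. The second statement follows because $H_1(M_2(K))\cong A(K)/(s+1)A(K)$ and $\Lambda/(s+1)\cong\Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
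Let $J$ be the connected sum of $r$ copies of $K$. By (\ref{eq:KO}), $\tr(J)\leq u(J)\leq r$. The module $A(K)$ is finitely generated and nonzero, so it maps onto the field $\Lambda/\mathfrak m$ for some maximal ideal $\mathfrak m$. Then $A(J)\cong A(K)^r$ maps onto $(\Lambda/\mathfrak m)^r$. Thus $\tr(J)\geq m(J)\geq r$ by Theorem \ref{thm2}.
\end{proof}

\begin{rmk}
Theorem \ref{thm2} and (\ref{eq:KO}) determine the transient number of every knot whose Nakanishi index equals its unknotting number or its tunnel number. Our methods do not decide whether the transient number is additive under connected sum in general.
\end{rmk}

\end{document}
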